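\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\OC}{\OO_{\C}}
\newcommand{\RC}{\RR_{\C}}
\newcommand{\MC}{\MM_{\C}}
\newcommand{\WC}{W_{\C}}
\newcommand{\NP}{\mathrm{Np}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\Int}{\operatorname{int}}

\title{Reconstruction From Cross-Sections:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A solid $\OO\subset\R^3$ is known through its sections by a family of planes. It is reconstructed as the set $\RR$ of points having a nearest point on the planes that lies in $\OO$. The main theorem of Amini, Boissonnat and Memari asserts that $\RR$ is isotopic to $\OO$ under two topological conditions, and that these follow from an inequality on the density and transversality of the planes. We show that the second assertion is false: an ellipsoid can acquire a handle however dense and transversal the planes are. After excluding the configuration responsible, a sliver, we derive the isotopy from the original inequality by following a single vector field. We also give a short proof of the first assertion by counting Betti numbers.

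\section{Introduction}
To recover a solid from planar cross-sections, one can give each point of space the label, inside or outside, of its nearest point on the cutting planes. This paper is about when that rule gives the right topology.

\paragraph{Previous work on reconstruction from cross-sections}
For arbitrarily oriented planes the rule is due to Liu et al.~\cite{LB08}. Amini, Boissonnat and Memari~\cite{ABM13} analyzed it in a Main Theorem with four parts, which we quote from the arXiv version. Parts I, II and IV assume a \emph{Separation Condition} and an \emph{Intersection Condition}. They conclude that the reconstruction $\RR$ and the solid $\OO$ are homotopy equivalent in each cell of the arrangement of the planes, homotopy equivalent globally, and isotopic. Part III derives both conditions from the \emph{Transversality Condition}
\begin{equation}\label{T}
h_\C<\tfrac12\,(1-\sin\alpha_\C)\,\reach_\C(\OO)\tag{T}
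\end{equation}
on the cells $\C$. The proof uses the Sphere Theorem, Whitehead's theorem, a generalized nerve theorem, Waldhausen's theorem and the isotopy criterion of Chazal and Cohen-Steiner~\cite{CC05}. We know of no other proof and of no earlier correction.

\paragraph{Previous work on related problems}
Nearest-point reconstruction from a three-dimensional grid can fail at every resolution~\cite{SK05,SLS07}. Slivers, that is, quadruples of nearly cocircular points, are a classical obstacle in Delaunay meshing~\cite{CD00}. Our counterexample is of the same nature. Lemma~\ref{plane} is a relative of the triangle normal estimates of surface reconstruction~\cite{ACDL02,Kho26}. Gluing vector fields under convex constraints is a standard device for distance functions~\cite{GS77}.

\paragraph{Overview of the results}
Part III cannot be proved as stated. It is false, and so is the theorem in the introduction of~\cite{ABM13} that (\ref{T}) implies isotopy.

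\begin{theorem}[Counterexample]\label{A}
There are an ellipsoid $\OO$ and a family of planes satisfying (\ref{T}) in every cell for which $\RR$ is not simply connected. All the angles $\alpha_\C$ and ratios $h_\C/\reach_\C(\OO)$ can be made smaller than any given positive number.
\end{theorem}

Some further hypothesis is therefore unavoidable. We add a \emph{Sliver Condition} (Definition~\ref{sliver}) and leave (\ref{T}) unchanged.

\begin{theorem}[Main Theorem, corrected sampling form]\label{B}
If every cell that meets $\partial\OO$ satisfies (\ref{T}) and the Sliver Condition, then an ambient isotopy fixing the cutting planes pointwise carries $\OO$ onto $\RR$.
\end{theorem}

The proof uses none of the five theorems above, and it shows that $\RR$ is a manifold. The other three parts need no Sliver Condition.

\begin{theorem}[Main Theorem, Parts I, II and IV]\label{Cc}
Assume the Separation and Intersection Conditions.
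\begin{itemize}
\item[(i)] If $\RR$ is a manifold, it is ambient isotopic, and so homeomorphic, to $\OO$.
\item[(ii)] If the sets $\RR\cap\C$ are CW-complexes, then $\RR\cap\C\simeq\OO\cap\C$ for every cell $\C$, and $\RR\simeq\OO$.
\end{itemize}
\end{theorem}

The two regularity hypotheses are taken for granted in~\cite{ABM13}: the first in the statement of Part IV, the second where Whitehead's theorem is applied. By a manifold we mean a 3-dimensional submanifold with locally flat boundary, as the appeal to~\cite{CC05} there requires. Of the five theorems, our proof of (i) retains only that of~\cite{CC05}. The proof of (ii) is a condensed form of the original argument and is not needed for either isotopy.

\paragraph{Organization of the paper}
Section~\ref{s2} fixes the notation. Sections~\ref{s3}, \ref{s4} and~\ref{s5} prove the three theorems, independently of one another. The results quoted in Section~\ref{s5} are stated in the Appendix.

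\section{Reconstruction Description}\label{s2}
\paragraph{Reconstruction problem}
Let $\OO\subset\R^3$ be a compact 3-manifold with $C^2$ boundary $\Sigma$. Write $n_s$ for the outward unit normal at $s\in\Sigma$, and $f$ for the signed distance to $\Sigma$, negative inside $\OO$. The cutting planes form a nonempty, locally finite family, and none is tangent to $\Sigma$. They divide space into closed convex \emph{cells}. A subscript $\C$ on a set denotes its intersection with the cell $\C$.

Let $\rho(x)$ be the distance from $x$ to the union of the planes, and $\NP(x)$ the set of \emph{nearest points} realizing it. The closed ball $D(x)$ with center $x$ and radius $\rho(x)$ lies in any cell containing $x$. The reconstructed object is
\[
\RR=\{x:\NP(x)\cap\OO\ne\emptyset\}.
\]
If $p\in\NP(x)$, then $p$ is the only nearest point of every $y\in[p,x)$. Hence $[p,x]$ lies in $\RR$ if $p\in\OO$, and avoids $\RR$ if $x\notin\RR$. Also, limits of nearest points are nearest points. Hence $\RR$ is closed, and $x\in\Int\RR$ whenever $\NP(x)\subset\Int\OO$.

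\begin{lemma}\label{out}
The sets $\RR$ and $\OO$ coincide outside the open set $W=\{|f|<\rho\}$. A point outside $W\cup\Sigma$ is interior to both or exterior to both.
\end{lemma}
\begin{proof}
A point of $\Sigma\setminus W$ lies on a plane, so it belongs to both sets. Let $x\notin W\cup\Sigma$ and $p\in\NP(x)$. Since $|f(p)-f(x)|\le\rho(x)\le|f(x)|$, either $f(p)$ has the sign of $f(x)$, or $p\in\Sigma$ and $|x-p|=|f(x)|$. In the second case $x-p$ is normal both to $\Sigma$ and to a cutting plane at $p$, which is excluded.
\end{proof}

\paragraph{Sampling conditions}
For $s\in\Sigma$, let $m_i(s)$ and $m_e(s)$ be the centers of the largest open balls tangent to $\Sigma$ at $s$ and contained in $\OO$ and in its complement, respectively. We allow $m_e(s)=\infty$. The quantities in (\ref{T}) are those of~\cite{ABM13}:
\begin{itemize}
\item $h_\C=\sup_\C\rho$ is the \emph{height} of $\C$;
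\item $\reach_\C(\OO)$ is the least distance $|s-m|$, where $m\in\{m_i(s),m_e(s)\}$ and $s$ or $m$ lies in $\C$;
\item $\alpha_\C$ is the largest angle between $n_s$ and a face of $\C$ containing $s\in\Sigma$ (zero if there is no such $s$).
\end{itemize}

\begin{definition}[Sliver Condition]\label{sliver}
A cell $\C$ satisfies the Sliver Condition if no $x\in\WC$ has four nearest points within distance $4\rho(x)^2/\reach_\C(\OO)$ of $\Sigma$.
\end{definition}

The condition only concerns points equidistant from four faces, and a generic cell has finitely many. By (\ref{taylor}) below, four offending points lie on a sphere of radius $\rho(x)$ and within $6\rho(x)^2/\reach_\C(\OO)$ of a plane. This explains the name.

\section{A Particular Case Without Guarantees}\label{s3}
\begin{proof}[Proof of Theorem~\ref{A}]
In this section $x,y,z$ are coordinates. Take a small $\kappa>0$ and a large integer $n$, and put
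\[
\OO=\{(1-\kappa)x^2+(1+\kappa)y^2+z^2\le1\},\qquad
h=\tfrac1n,\quad z_0=\sqrt{1-h^2},\quad z_\pm=z_0\pm\tfrac14\kappa h^2 .
\]
Then $(\pm h,0,z_+)\in\Int\OO$ and $(0,\pm h,z_-)\notin\OO$. With $\delta>0$ small in terms of $\kappa$ and $h$, use the following planes:
\begin{itemize}
\item[(a)] the $n$ planes through the $x$-axis at angles $(j+\frac12)\pi h$, $0\le j<n$, from the $z$-axis;
\item[(b)] the planes on which one coordinate equals $\pm(2+jh)$, $j=0,1,2,\dots$;
\item[(c)] the four planes $X_\pm=\{\pm x=h-\delta(z-z_0)\}$ and $Y_\pm=\{\pm y=h+\delta(z-z_0)\}$.
\end{itemize}

\emph{The condition (\ref{T}) holds.} Each point of $[-2,2]^3$ is within $5h$ of a plane (a), and each other point is within $h$ of a plane (b). So $h_\C\le5h$ for all cells. Every plane that meets $\OO$ passes within $2h$ of the origin. As $\kappa,h\to0$ the ellipsoid tends to the unit ball, so $\sup_\C\alpha_\C\to0$ and $\inf_\C\reach_\C(\OO)\to1$.

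\emph{A loop in $\RR$.} Let $u=(0,0,z_+)$ and $v=(0,0,z_-)$. Both are farther than $h$ from the planes (a) and (b). As $z_+>z_0$, the nearest points of $u$ are its projections $a_\pm$ onto $X_\pm$. They tend to $(\pm h,0,z_+)$ as $\delta\to0$, so they lie in $\OO$. Let $c_\pm\in\OO$ be the points where $X_\pm$ meet the $x$-axis. The pentagon $u\,a_+c_+c_-a_-$ lies in $\RR$: two sides join $u$ to its nearest points, and the other three lie in cutting planes and, by convexity, in $\OO$. This pentagon lies in the plane $y=0$ and winds once around $v$.

\emph{A curve through the loop that avoids $\RR$.} As $z_-<z_0$, the nearest points of $v$ are its projections $b_\pm$ onto $Y_\pm$. They tend to $(0,\pm h,z_-)$, so they lie outside $\OO$, and the segments $[v,b_\pm]$ avoid $\RR$. Continue from $b_\pm$ upward along the lines $Y_\pm\cap\{x=0\}$. On these rays $|y|$ and $z$ increase, so they avoid $\OO$. They lie in cutting planes, so they avoid $\RR$ too. The segments and rays together form the graph $\{x=0,\ z=g(y)\}$ of a continuous function $g:\R\to\R$ with $g(0)=z_-$.

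The map $(x,y,z)\mapsto(x,z-g(y))$ therefore sends $\RR$ into $\R^2\setminus\{0\}$, and it sends the pentagon to a loop of winding number $\pm1$.
\end{proof}

\begin{remark}
The planes (b) only serve to make every height finite. Discarding all but finitely many of them changes neither $\RR$ nor the cells that meet $\OO$. Without the planes (c), a point of $W$ has at most two nearest points, and Theorem~\ref{B} applies.
\end{remark}

\begin{remark}
The gap in~\cite{ABM13} is in Case 1 of the proof of Lemma 5. A point with nearest points in two sections $S_a,S_b$ is moved until all its nearest points lie in $\OO$, and one of them is then assumed to be still in $S_b$. It may be in a third section. In the example, the nearest planes change from $X_\pm$ to $Y_\pm$ as one descends from $u$.
\end{remark}

\section{Topological Guarantees From the Sampling Conditions}\label{s4}
\subsection{Proof outline}
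We build a vector field on $W$ whose trajectories can leave $\OO$ and $\RR$ but cannot enter either. Sliding one exit point to the other gives the isotopy. The field is found pointwise, by replacing $\Sigma$ with a plane that divides $\NP(x)$ in the same way.

Fix a cell $\C$ that meets $\Sigma$ and satisfies the hypotheses of Theorem~\ref{B}. Put $r=\reach_\C(\OO)$ and $\alpha=\alpha_\C$. Since $\sin\alpha\ge2\alpha/\pi$, condition (\ref{T}) gives
\begin{equation}\label{angle}
\pi h_\C/r<\pi/2-\alpha .
\end{equation}
This is our only use of (\ref{T}). For $x\in\WC$ the compact set $\Sigma\cap D(x)$ is nonempty, and we put
\[
\Gamma(x)=\{w\ne0:\ \angle(w,n_s)<\pi\rho(x)/r\ \text{ for all }s\in\Sigma\cap D(x)\}.
\]
By (\ref{angle}) this is a convex cone. By compactness, the condition $w\in\Gamma(x)$ is open in $(x,w)$.

\subsection{Replacing the surface by a plane}
We first recall two standard estimates (cf.~\cite{Fed59}). For $s\in\Sigma\cap\C$ we have $f(s\pm rn_s)=\pm r$. As $f$ is 1-Lipschitz,
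\[
r-|y-s-rn_s|\le f(y)\le|y-s+rn_s|-r\qquad(y\in\R^3).
\]
The two bounds agree at $s+tn_s$ for $|t|<r$, so $f$ is differentiable there with gradient $n_s$. The inequality $d-r\le(d^2-r^2)/2r$ turns the bounds into
\begin{equation}\label{taylor}
|f(y)-n_s\cdot(y-s)|\le|y-s|^2/2r .
\end{equation}
For $s,s'\in\Sigma\cap\C$ the Lipschitz property also gives $|s-s'\pm r(n_s+n_{s'})|\ge2r$. Squaring and adding, and using $|n_s+n_{s'}|^2=4-|n_s-n_{s'}|^2$, we get
\begin{equation}\label{normal}
|n_s-n_{s'}|\le|s-s'|/r .
\end{equation}

\begin{lemma}\label{plane}
For each $x\in\WC$ there is an affine function $\ell$ with $\nabla\ell\in\Gamma(x)$ that has the same sign ($-$, $0$ or $+$) as $f$ at every point of $\NP(x)$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(x)$, $D=D(x)$ and $\varepsilon=4\rho^2/r$. Let $N$ be the set of $p\in\NP(x)$ with $|f(p)|\le\varepsilon$. It consists of at most three points of a sphere, so it is affinely independent. Let $L$ be the open convex cone of affine functions that have gradient in $\Gamma(x)$ and have the sign of $f$ on $\NP(x)\setminus N$.

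\emph{Some elements of $L$.} For $s\in\Sigma\cap D$ define the affine functions
\[
\ell_s^\pm(y)=n_s\cdot(y-s)\pm\frac{|y-s|^2-|y-x|^2+\rho^2}{2r}.
\]
By (\ref{taylor}),
\begin{equation}\label{sandwich}
\ell_s^-\le f\le\ell_s^+\le\ell_s^-+\varepsilon\qquad\text{on }\partial D .
\end{equation}
The gradients $n_s\pm(x-s)/r$ make an angle at most $\beta=\arcsin(\rho/r)$ with $n_s$. By (\ref{normal}), $n_s$ makes an angle at most $2\beta$ with each normal on $\Sigma\cap D$. Since $0<\rho/r<\frac12$, convexity of $\arcsin$ gives $3\beta<\pi\rho/r$. Hence $\ell_s^\pm\in L$.

If $p\in\partial D$ and $f(p)\le0$, then $\ell^+_s(p)\le0$ for some $s\in\Sigma\cap D$. Indeed, $f(y)+|y-p|$ is nonpositive at $y=p$ and positive at $y=x$, so it vanishes at some $y\in[p,x]$. The ball with center $y$ through $p$ lies in $D\cap\OO$ and touches $\Sigma$ at a point $s$. It therefore lies in the ball with center $s-rn_s$ and radius $r$, which gives $\ell^+_s(p)\le0$. Symmetrically, if $f(p)\ge0$ then $\ell_s^-(p)\ge0$ for some $s$.

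\emph{Duality.} The restrictions to $N$ of the functions in $L$ form an open convex cone in $\R^N$. Suppose it misses the convex cone of vectors having the same signs as $f|_N$. Separating the two cones gives $\mu\in\R^N$ with
\[
\mu_pf(p)\le0\quad(p\in N),\qquad\sum_{p\in N}\mu_p\,\ell(p)>0\quad(\ell\in L).
\]
As $|N|\le3$, the vector $\mu$ has at most one positive entry or at most one negative entry. Consider the first case. If some $\mu_p>0$, then $f(p)\le0$, and we choose $s$ with $\ell_s^+(p)\le0$. Otherwise we choose any $s\in\Sigma\cap D$. Wherever $\mu_q<0$ we have $\ell^+_s(q)\ge f(q)\ge0$ by (\ref{sandwich}). So no term of the sum is positive for $\ell=\ell_s^+$, a contradiction. The second case is symmetric, with $\ell_s^-$.
\end{proof}

\subsection{The vector field}
\begin{lemma}\label{field}
There is a locally Lipschitz unit vector field $w$ on $\WC$ such that, for all $y\in\WC$, we have $w(y)\in\Gamma(y)$ and
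\begin{equation}\label{order}
w(y)\cdot(q-p)>0\qquad\text{whenever }p,q\in\NP(y),\ p\in\OO,\ q\notin\OO .
\end{equation}
\end{lemma}
\begin{proof}
At each point the admissible vectors form a convex cone that excludes $0$. So it suffices to construct a field near each $x\in\WC$, glue by a partition of unity, and normalize.

For $p\in\NP(x)$, let $p(y)$ be the projection of $y$ onto the cutting plane through $p$. For $y$ near $x$, all nearest points of $y$ are of this form. Take $\ell$ from Lemma~\ref{plane}. The set $Z=\NP(x)\cap\Sigma$ is affinely independent, so for $p\in Z$ there is an affine function $\lambda_p$ equal to $1$ at $p$ and to $0$ on $Z\setminus\{p\}$. Put
\[
\ell_y=\ell+\sum_{p\in Z}f(p(y))\,\lambda_p,\qquad w(y)=\nabla\ell_y .
\]
This field is Lipschitz. For $y$ near $x$ it lies in $\Gamma(y)$, and $\ell_y(p)$ has the sign of $f(p(y))$ for all $p\in\NP(x)$: on $Z$ by construction, and elsewhere by continuity. If $p(y)\in\OO$ and $q(y)\notin\OO$ are both nearest to $y$, then $q(y)-p(y)=\frac{\rho(y)}{\rho(x)}(q-p)$, and $w(y)\cdot(q-p)=\ell_y(q)-\ell_y(p)>0$.
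\end{proof}

Let $\varphi_t$ be the flow of $d(\cdot,\partial\WC)\,w$. It has the same trajectories as $w$ and is defined on $\WC$ for all $t\in\R$.

\begin{lemma}\label{traj}
The trajectories have the following properties.
\begin{itemize}
\item[(i)] If $x\in\RR\cap\WC$, then $\varphi_{-t}(x)\in\Int\RR$ for all $t>0$.
\item[(ii)] Along each trajectory $f$ increases strictly, and both ends converge to points outside $W\cup\Sigma$.
\item[(iii)] The length of the trajectory through $x$ tends to $0$ as $x$ tends to a point of $\Sigma\cap\partial\C$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Move backward from $x$ at unit speed. The distance to the plane through $p\in\NP(x)$ has derivative $w\cdot(p-x)/\rho(x)$. By (\ref{order}), only planes with $p\in\OO$ can remain nearest. If such a $p$ lies on $\Sigma$, let $e$ be the projection of $n_p$ onto its plane. Then $\angle(w,e)\le\angle(w,n_p)+\alpha<\pi/2$ by (\ref{angle}), so $f(p(\cdot))$ has derivative $-w\cdot e<0$. Thus for small $t>0$ all nearest points of $\varphi_{-t}(x)$ lie in $\Int\OO$, and $\varphi_{-t}(x)\in\Int\RR$. Since $\RR$ is closed, it follows that every $\varphi_{-t}$, $t>0$, maps $\RR\cap\WC$ into itself. Being a homeomorphism, it also maps interior points to interior points.

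(ii) and (iii). A point $x\in\WC$ equals $s+f(x)n_s$ with $s\in\Sigma\cap D(x)$ and $|f(x)|<h_\C<r$. Hence $w\cdot\nabla f>\cos(\pi h_\C/r)>0$. As $f$ is bounded on $\WC$, each trajectory has finite length, and so has two endpoints in $\C\setminus W$. An endpoint on $\Sigma$ would lie in $\partial\C$.

Let $s\in\Sigma\cap\partial\C$. Near $s$, both $w$ and $\nabla f$ are close to $n_s$, and $\rho$ is the least distance to the planes through $s$. None of these is orthogonal to $n_s$. So there is $c>0$ such that, near $s$, both $f+\rho$ and $f-\rho$ increase along $w$ at rate at least $c$. Both functions vanish at $s$, and on $W$
\[
-2\rho<f-\rho<0<f+\rho<2\rho .
\]
Hence no trajectory starts or ends at $s$. Moreover, the trajectory through a point $x$ close to $s$ has length at most $2\rho(x)/c$ on each side of $x$.
\end{proof}

\subsection{Sliding one shape onto the other}
\begin{proof}[Proof of Theorem~\ref{B}]
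By Lemmas~\ref{out} and~\ref{traj}(ii), each endpoint of a trajectory is interior to both $\OO$ and $\RR$ or exterior to both. By Lemma~\ref{traj}(i), $\RR$ meets each trajectory in an initial part. So a trajectory that misses $\Sigma$ lies in both sets or avoids both.

The other trajectories cross $\Sigma$ once, transversally. They are parametrized by the open embedding $(a,t)\mapsto\varphi_t(a)$ of $(\Sigma\cap\Int\C)\times\R$. They start inside $\RR$ and end outside it. So in these coordinates
\[
\OO=\{t\le0\},\qquad\RR=\{t\le\tau(a)\},\qquad\Int\RR=\{t<\tau(a)\}
\]
for a real function $\tau$. The sets $\{t<\tau(a)\}$ and $\{t>\tau(a)\}$ are open, so $\tau$ is continuous.

For $\lambda\in[0,1]$ define $H_\lambda$ on each line $\{a\}\times\R$ as follows. It fixes the points with $|t|\ge|\tau(a)|+1$, sends $0$ to $\lambda\tau(a)$, and is affine on the two remaining intervals. Extend it to $\R^3$ by the identity. If a sequence of moved points $\varphi_{t_k}(a_k)$ converges to a point outside the image of the embedding, then $(a_k)$ can accumulate only on $\Sigma\cap\partial\C$. By Lemma~\ref{traj}(iii) the displacements then tend to $0$, uniformly in $\lambda$. So $H$ is continuous. Each $H_\lambda$ is bijective and is the identity outside the bounded set $\WC$, so it is a homeomorphism.

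Thus $H$ is an ambient isotopy carrying $\OO\cap\WC$ onto $\RR\cap\WC$. The set $W$ misses the planes and is the disjoint union of the sets $\WC$ over the finitely many cells that meet $\Sigma$. Perform all these isotopies together and apply Lemma~\ref{out}.
\end{proof}

\section{General Topological Guarantees}\label{s5}
\subsection{The two conditions and the medial shape}
We now drop the sampling conditions and work in $S^3=\R^3\cup\{\infty\}$. The internal and external medial axes are $\MA_i=m_i(\Sigma)$ and $\MA_e=m_e(\Sigma)$; the latter contains $\infty$. Put
\[
\MM=\MA_i\cup\{f+\rho\le0\}.
\]
Then $\MC$ consists of the points of $\OC$ that lie on its medial axis or have a closest point of $\partial\OC$ on a face of $\C$. This is the \emph{medial shape} of~\cite{ABM13}. A \emph{section} of $\C$ is a component of the intersection of $\OO$ with a face. All sections lie in $\MM$.

\begin{definition}[\cite{ABM13}]
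The \emph{Separation Condition} holds if $\MA_i\subset\RR$ and $\RR$ is bounded and disjoint from $\MA_e$.

The \emph{Intersection Condition} holds if the following is true for any two sections $A,B$ of a cell $\C$. Each component of the set of points of $\C$ with a nearest point in both $A$ and $B$ contains a point $x$, with nearest points $a\in A$ and $b\in B$, such that the path $[a,x]\cup[x,b]$ is homotopic in $\RC$, with fixed ends, to a path in $\MC$.
\end{definition}

In~\cite{ABM13} these are phrased with the \emph{lift}, which pushes a point away from its nearest face until a second face is equally near. Its existence on the sections presupposes that $\RR$ is bounded. The second condition there asks for a path $\gamma\subset\MC$ from $a$ to $b$ whose lift is a contractible loop. The lift is a deformation retraction of $\RC$ that collapses $[a,x]$ and $[b,x]$, so the two formulations agree.

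\begin{lemma}[\cite{ABM13}]\label{medial}
There is a strong deformation retraction of $\OO$ onto $\MM$ that preserves every cell. Under the Separation Condition, $\MM\subset\RR$.
\end{lemma}
\begin{proof}
On the segment $[s,m_i(s)]$ we have $f(s-tn_s)=-t$. So $s-tn_s\in\MM$ exactly when
\[
t\ \ge\ \min\Bigl(|s-m_i(s)|,\ \min_P\frac{d(s,P)}{1+n_s\cdot\nu_P}\Bigr),
\]
where $P$ runs over the planes that meet $\OO$ and $\nu_P$ is the unit normal of $P$ pointing toward $s$. Non-tangency excludes the quotient $0/0$, so by (F1) the bound is continuous in $s$. Slide each point along its segment until it reaches $\MM$. No plane is crossed, since $\OO\setminus\MM$ meets none. The last claim follows from Lemma~\ref{out}.
\end{proof}

\begin{lemma}\label{cover}
Under the two conditions, a covering of $\RR$ that has a continuous right inverse over $\MM$ has one over $\RR$. The same holds for $\RC$ and $\MC$.
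\end{lemma}
\begin{proof}
Let $\sigma$ be the given right inverse. For $x\in\RR$ and $a\in\NP(x)\cap\OO$, let $\sigma_a(x)$ be the end of the path over $[a,x]$ that starts at $\sigma(a)$. For a fixed plane, this is continuous on the closed set of those $x$ that have a nearest point $a\in\OO$ on that plane. Finitely many such sets cover $\RR$, so it remains to see that $\sigma_a(x)$ does not depend on $a$.

Two different choices $a,b$ lie in two sections $A,B$ of one cell. Consider the component of $x$ in the set of points with a nearest point in both. On it, $A$ and $B$ define two continuous right inverses. They agree at the point given by the Intersection Condition, hence on the whole component. The proof for $\RC$ is identical.
\end{proof}

\begin{remark}
In Section~\ref{s3} the set $W$ is bounded and misses the medial axes, so the Separation Condition holds, and $\MM\simeq\OO$ is contractible. The pullback to $\RR$ of the universal covering of $\R^2\setminus\{0\}$ violates the conclusion of Lemma~\ref{cover}. So it is the Intersection Condition that fails there.
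\end{remark}

\subsection{The isotopy}
Let $b_k$ denote the Betti numbers modulo 2, and $b$ their sum.

\begin{proof}[Proof of Theorem~\ref{Cc}(i)]
\emph{Step 1: $b(\RR)\le b(\OO)$.} Recall that $\MM\simeq\OO$. Each point of $\RR$ is joined to a section by a segment in $\RR$, so $b_0(\RR)\le b_0(\MM)$. By Lemma~\ref{cover}, a double covering of $\RR$ that is trivial over $\MM$ is trivial, so $b_1(\RR)\le b_1(\MM)$.

A point of $\R^3\setminus\RR$ is joined, outside $\RR$, to a nearest point $p\notin\OO$. From $p$ move away from $\Sigma$ along a normal until $\MA_e$ is reached. On the way $f$ grows at unit speed, so $f>\rho$ persists, and we stay outside $\RR$ by Lemma~\ref{out}. Thus each component of $S^3\setminus\RR$ contains a component of $\MA_e$. Since $\MA_e$ is a retract of $S^3\setminus\OO$ by (F1), we get $b_2(\RR)\le b_2(\OO)$ from (F2).

\emph{Step 2: the boundary has no room for extra topology.} By (F3), we may enlarge $\RR$ by a small ambient isotopy to a smooth manifold $V$ that contains $\MA_i$ in its interior and still misses $\MA_e$. Let $\Sigma_k$ be the components of $\Sigma$. By (F1), $\partial V$ lies in the interior of a union of disjoint thickenings $T_k\cong\Sigma_k\times[0,1]$, each with one side in $V$ and the other outside $V$.

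The manifold $V\cap T_k$ shows that $\partial V\cap T_k$ is homologous to a side. So some component $F_k$ of $\partial V\cap T_k$ represents the nonzero class in $H_2(T_k;\mathbb Z/2)$. Then $F_k$ separates the sides of $T_k$, and the projection $F_k\to\Sigma_k$ has degree $1$ modulo 2. By Poincar\'e duality this projection is injective on cohomology, so $b(\Sigma_k)\le b(F_k)$. Step 1 and (F2) now give
\[
b(\Sigma)=\sum_kb(\Sigma_k)\le\sum_kb(F_k)\le b(\partial V)=2b(\RR)\le2b(\OO)=b(\Sigma).
\]
Equality holds throughout. Hence $\partial V=\bigcup_kF_k$, and $F_k$ has the genus of $\Sigma_k$. By (F4), applied in each $T_k$, an ambient isotopy carries $\partial V$ onto $\Sigma$. It carries $V$ onto $\OO$, because a compact 3-manifold in $\R^3$ is determined by its boundary.
\end{proof}

\subsection{Homotopy equivalence in each cell}
\begin{proof}[Proof of Theorem~\ref{Cc}(ii)]
As $\RR$ misses $\MA_e$, the closest-point projection $\RR\to\OO$ is well defined and continuous. It sends $x$ into $D(x)$, so it maps $\RC$ to $\OC$. Composing with Lemma~\ref{medial} gives a retraction $\RC\to\MC$. Hence $\MC$ is an absolute neighborhood retract (ANR), and $\MC\hookrightarrow\RC$ is injective on every $\pi_k$.

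The inclusion is onto on $\pi_0$, because each point is joined to a section. It is onto on $\pi_1$ by Lemma~\ref{cover}, applied on each component to the covering associated with the image of $\pi_1(\MC)$. Finally, $S^3\setminus\RC$ is connected: a point of $\C\setminus\RR$ can go straight to a nearest point and then away from $\C$ to $\infty$. So $\pi_k(\RC)=0$ for $k\ge2$ by (F5).

By (F6), $\MC$ is a strong deformation retract of $\RC$, and so $\RC\simeq\OC$. These deformations fix the sections, so they glue, and $\RR\simeq\MM\simeq\OO$.
\end{proof}

\subsection{How to ensure the two conditions?}
\begin{corollary}[Main Theorem, Part III corrected]
The hypotheses of Theorem~\ref{B} imply the Separation and Intersection Conditions.
\end{corollary}
\begin{proof}
The set $W$ is bounded. It misses the medial axes, since $|f|<\reach_\C(\OO)$ on $\WC$. Lemma~\ref{out} then gives the Separation Condition. The set $W$ also misses $\MM$, so the homeomorphism $\OC\to\RC$ of Theorem~\ref{B} fixes $\MC$. By Lemma~\ref{medial}, $\MC$ is therefore a strong deformation retract of $\RC$, which gives the Intersection Condition.
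\end{proof}

\subsection*{Conclusion}
Density and transversality alone do not guarantee the topology of the nearest-point reconstruction. Once slivers are excluded they do, with the constant of~\cite{ABM13}. The proof in Section~\ref{s4} never uses the dimension, so Theorem~\ref{B} also holds for hyperplane sections in $\R^d$.

\appendix
\section{Topological Background}
These results are used only in Section~\ref{s5}.
\begin{itemize}
\item[(F1)] \emph{Normal segments}~\cite{Wol92,CM07}. For a closed $C^2$ surface $\Sigma=\partial\OO$, the maps $m_i,m_e:\Sigma\to S^3$ are continuous. Consequently the open normal segments from $m_i(s)$ to $m_e(s)$ identify $S^3\setminus(\MA_i\cup\MA_e)$ with $\Sigma\times(0,1)$, and sliding along them retracts $S^3\setminus\OO$ onto $\MA_e$.
\item[(F2)] \emph{Alexander duality}~\cite{Hat02}. A compact 3-manifold $V\subset\R^3$ with locally flat boundary satisfies $b_2(V)=b_0(S^3\setminus V)-1$. With the Mayer--Vietoris sequence, duality also gives $b(\partial V)=2b(V)$.
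\item[(F3)] \emph{Tameness}~\cite{Bro62,Bin54,Moi77}. A locally flat closed surface in $\R^3$ has a two-sided collar, and can be made smooth by an arbitrarily small ambient isotopy.
\item[(F4)] \emph{Isotopy criterion}~\cite{CC05}. Let $T\cong F\times[0,1]$ be a thickening of a closed connected smooth surface $F\subset\R^3$. A smooth surface in $\Int T$ that is homeomorphic to $F$ and separates the two sides of $T$ is isotopic to $F$ within $T$. By isotopy extension, the isotopy can be taken ambient and supported in any neighborhood of $T$.
\item[(F5)] \emph{Sphere Theorem}~\cite{Pap57}. If $Z\subset S^3$ is nonempty, compact and connected, then each component of $S^3\setminus Z$ has $\pi_k=0$ for $k\ge2$. The same then holds for a compact ANR $X\subset\R^3$ with connected complement. Indeed, take an open neighborhood that retracts onto $X$, and enlarge its complement to such a $Z$ disjoint from $X$.
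\item[(F6)] \emph{Whitehead's theorem}~\cite{Hat02}. If an inclusion $Y\subset X$ of compact ANRs in $\R^3$ is bijective on all $\pi_k$, $k\ge0$, for all base points, then $Y$ is a strong deformation retract of $X$.
\end{itemize}

\end{document}
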